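\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\mm}{\mathfrak m}
\newcommand{\UU}{\mathcal U}
\newcommand{\XX}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Clusters of vortex helices with arbitrary circulations]{Long-lived clusters of vortex helices with arbitrary circulations in the incompressible $3$d Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth Euler flows made of $N$ helical vortex tubes of radius $\ve$ which stay at mutual distances of order $1/|\log\ve|$ for a time $\exp(c\,\ve^{-2}|\log\ve|^{-2})$. This is possible for all circulations with non-zero sum, and for no others. No balancing, symmetry or non-degeneracy condition is required.
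\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\vec\omega$ of an ideal fluid filling $\R^3$ obeys the Euler equations
\begin{equation}\label{euler}
\vec\omega_t+({\bf u}\cdot\nabla)\vec\omega=(\vec\omega\cdot\nabla){\bf u},\qquad \operatorname{curl}{\bf u}=\vec\omega,\qquad \operatorname{div}{\bf u}=0 .
\end{equation}
Throughout we write $\ell=|\log\ve|$. According to Da Rios and Levi-Civita, a vortex tube of radius $\ve$ and circulation $\kappa$ should move, in the time $\tau=\ell t$, by the binormal flow
\begin{equation}\label{bin}
\gamma_\tau=\frac{\kappa}{4\pi}\,\gamma_s\times\gamma_{ss}.
\end{equation}
A conditional proof is given in \cite{JS}. For a single helix, exact solutions with this behaviour were found by D\'avila, del Pino, Musso and Wei \cite{DDMW1}.

This paper is about several tubes gathered around one helix. Fix $h>0$, $r_0>0$, $N\ge2$ and non-zero numbers $\kappa_1,\dots,\kappa_N$. Let $Q_\theta$ be the planar rotation by $\theta$. We consider vorticities of the form
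\begin{equation}\label{hel}
\vec\omega=h^{-1}\,w\big(Q_{-x_3/h}(x_1,x_2),t\big)\,(-x_2,x_1,h).
\end{equation}
We call \eqref{hel} a {\em $C_0$-cluster} at time $t$ if $w(\cdot,t)=\sum_{i=1}^Nw_i$ and, for some points $P_i\in\R^2$,
\begin{gather*}
\int w_i=\kappa_i,\qquad 0\le \frac{w_i}{\kappa_i}\le \frac{C_0}{\ve^2},\qquad \operatorname{supp}w_i\subset B(P_i,C_0\ve),\\
\big||P_i|-r_0\big|\le\frac{C_0}\ell,\qquad \frac1{C_0\ell}\le|P_i-P_j|\le\frac{C_0}\ell\quad(i\ne j).
\end{gather*}
Let $a(x)=\sqrt{1+|x|^2/h^2}$ and $a_0=a(r_0,0)$. The natural variables for a cluster are $p_i\in\C$ and $\sigma$, where
\begin{equation}\label{coord}
P_i=\Big(r_0+\frac{\operatorname{Re}p_i}{a_0\ell}\Big)\exp\Big(\frac{\ii\operatorname{Im}p_i}{r_0\ell}\Big),\qquad \sigma=\frac{a_0^2\ell^2}{2\pi}\,t .
\end{equation}
In these variables the limiting law of motion, derived in \cite{CFQW}, is
\begin{equation}\label{law}
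\frac{dp_i}{d\sigma}=\ii\Big(\sum_{j\ne i}\frac{\kappa_j}{\bar p_i-\bar p_j}-b\kappa_i\Big),\qquad b=\frac{hr_0}{2(h^2+r_0^2)^{3/2}} .
\end{equation}
When $\sum\kappa_i\neq0$, a configuration moves rigidly exactly if it is {\em balanced}:
\begin{equation}\label{bal}
\sum_{j\ne i}\frac{\kappa_j}{p_i-p_j}=b(\kappa_i-\kappa_*),\qquad \kappa_*=\frac{\sum\kappa_j^2}{\sum\kappa_j}.
\end{equation}

Guerra and Musso \cite{GM} obtained smooth, rigidly rotating clusters from solutions of \eqref{bal} that are reflection symmetric and non-degenerate. Their cores have decaying tails. Averkiou, Musso and Yu \cite{AMY} obtained compactly supported cores under hypotheses of the same kind. These hypotheses restrict the circulations. For instance, if all $\kappa_i$ are equal then \eqref{bal} has no solution, as one sees by multiplying by $p_i$ and summing. Our main result removes the hypotheses and identifies the only obstruction.

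\begin{theorem}\label{t1}
{\rm(a)} Suppose $\sum\kappa_i\ne0$. There are $c,C_0>0$ and, for all small $\ve$, a smooth solution $\vec\omega_\ve$ of \eqref{euler}, defined for $t\in\R$, which is a $C_0$-cluster for
\begin{equation}\label{time}
|t|\le\exp\Big(\frac{c}{\ve^2|\log\ve|^2}\Big).
\end{equation}
Moreover, for every $\tau\in\R$,
\[
\vec\omega_\ve(\cdot,\tau/\ell)\rightharpoonup\Big(\sum_i\kappa_i\Big)\delta_{\Gamma(\tau)}{\bf t}_{\Gamma(\tau)}\quad\text{as }\ve\to0 .
\]
Here $\Gamma(\tau)=\{(Q_{x_3/h-\alpha\tau}(r_0,0),x_3)\}$, with $\alpha=\kappa_*/(4\pi h^2a_0)$, is the helix moving by \eqref{bin} with $\kappa=\kappa_*$, and ${\bf t}$ is its unit tangent.

{\rm(b)} Suppose $\sum\kappa_i=0$. For each $C_0$ there is $C$ such that, for small $\ve$, no smooth solution is a $C_0$-cluster on a time interval longer than $C|\log\ve|^{-2}$.
\end{theorem}

The motion inside the cluster can also be prescribed. If $\sum\kappa_i\neq0$, the {\em shape} $q=(p_i-p_N)_{i<N}$ obeys a closed system with first integral
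\[
\mathsf H=b\sum_i\kappa_i(\kappa_i-\kappa_*)\operatorname{Re}p_i-\sum_{i<j}\kappa_i\kappa_j\log|p_i-p_j| .
\]
We call a set $\mathcal Q$ of shapes {\em essential} in either of the following cases.
\begin{itemize}
\item[(i)] $\mathcal Q$ is an isolated equilibrium, that is, an isolated solution of \eqref{bal} modulo translations.
\item[(ii)] There is a section transversal to the flow, with coordinates $(\mathsf H,\varsigma)\in\R\times\R^{2N-4}$, and a bounded open set $O$ with the following property. On one level of $\mathsf H$ there is a smooth return map $\mathcal P:\overline O\to\R^{2N-4}$ with $\deg(\mathcal P-{\rm id},O,0)\ne0$, and $\mathcal Q$ is the union of the orbits through its fixed points.
\end{itemize}
The configurations of \cite{GM} fall under (i). Every periodic orbit that is non-degenerate in its energy level falls under (ii), and so does every closed orbit when $N=2$.

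\begin{theorem}\label{t2}
{\rm(a)} Every collision-free solution of \eqref{law} on a compact interval is the uniform limit, in the variables \eqref{coord}, of the centres of smooth clusters solving \eqref{euler}.

{\rm(b)} If $\sum\kappa_i\ne0$ and $\mathcal Q$ is essential, the solution in Theorem \ref{t1}{\rm(a)} can be chosen so that its shape stays within $o(1)$ of $\mathcal Q$ on the whole interval \eqref{time}.
\end{theorem}

The closest earlier result on unbalanced clusters is due to Cao, Fan, Qin and Wan \cite{CFQW}. They allow general concentrated data and justify \eqref{law} on a short $\sigma$-interval, or for a fixed number of periods when two helices are close enough. They conjecture that suitable data follow \eqref{law} up to any time before collision. Part (a) confirms this. Part (b) gives exponentially many leapfrogging periods, even along unstable orbits.

Our solutions are helical flows without swirl \cite{Du,ET}. From now on $x\in\R^2$ and $(x_1,x_2)^\perp=(x_2,-x_1)$. The field \eqref{hel} solves \eqref{euler} if
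\begin{equation}\label{2d}
w_t+\nabla^\perp\psi\cdot\nabla w=0,\qquad L\psi:=-\operatorname{div}(K\nabla\psi)=w,\qquad K=I-\frac{x\otimes x}{h^2+|x|^2}.
\end{equation}
In all our statements, a solution means one with $\psi=\int G(\cdot,x')w(x')\,dx'$, where $G$ is the Green's function of Lemma \ref{green}.

Fix a smooth, radial, non-increasing profile $W$, supported in $\overline B_1$ and constant on $B_{1/2}$, with $\int W=1$. Let $A=(aK)^{1/2}$, so that $\det A=1$. With $G_2$ the regular part of $G$ in \eqref{G}, and $c_W=-\iint\log|y-y'|W(y)W(y')$, set
\[
H_\ve(P)=\sum_i\kappa_i^2\Big(\frac{\ell+c_W}{4\pi}a(P_i)+\frac12G_2(P_i,P_i)\Big)+\sum_{i<j}\kappa_i\kappa_jG(P_i,P_j).
\]
Theorems \ref{t1} and \ref{t2} rest on the next result. It applies to all configurations, down to distances comparable with the radius of the tubes.

\begin{theorem}\label{t3}
Given $R>0$ there are $c,C>0$ with the following property. Let $\ve<c$ and $C\ve\le d\le1/\ell$, and put
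\[
\UU=\{P\in(\R^2)^N:\ |P_i|<R,\ |P_i-P_j|>d\text{ for }i\neq j\}.
\]
There is an analytic, rotation equivariant vector field $V_\ve$ on $\UU$ with
\begin{equation}\label{V}
|V_{\ve,i}-\kappa_i^{-1}\nabla^\perp_{P_i}H_\ve|\le C\ve/d^2 .
\end{equation}
For each $P^0\in\UU$ there are a smooth global solution $w$ of \eqref{2d}, a path $P(t)$ with $P(0)=P^0$, and diffeomorphisms $Z_i(t)$ of $\R^2$, such that
\begin{gather}
w(x,t)=\sum_i\frac{\kappa_i}{\ve^2}\,(W\circ Z_i^{-1})\Big(A(P_i)^{-1}\frac{x-P_i}\ve\Big),\label{ansatz}\\
\|Z_i-{\rm id}\|_{C^1}\le C\ve/d,\qquad |\dot P-V_\ve(P)|\le d^{-1}e^{-cd^2/\ve^2}.\label{t3est}
\end{gather}
This holds for $|t|\le d^2e^{cd^2/\ve^2}$, up to the first exit of $P(t)$ from $\UU$. The path depends continuously on $P^0$.
\end{theorem}

The rigid solutions of \cite{GM,AMY} remain clustered forever. We do not prove this for ours, and we do not know whether a smooth leapfrogging cluster can last forever. Heuristically, each period excites waves of size $e^{-Cd^2/\ve^2}$ in the cores, which suggests that \eqref{time} is the natural time scale.

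We mention some related work. Clusters in cylinders are constructed in \cite{CW}, and well separated helices are followed for bounded $\tau$ in \cite{DLM}. Leapfrogging vortex rings are constructed in \cite{DDMW2} on bounded intervals of the rescaled time, and in \cite{GHH} as time-periodic solutions by a Nash--Moser scheme. For planar vortices, confinement for times polynomial in $1/\ve$ is proved in \cite{Me}.

The proof uses that a fluid particle turns $d^2/\ve^2$ times around its core while the configuration changes once. In Section \ref{s2} we write \eqref{2d} as an analytic system for the level curves of $w$, in the polar variables used for patches in \cite{BHM}. In Section \ref{s3} we solve it up to an exponentially small error, by the iteration of Neishtadt and MacKay for slow manifolds \cite{Nei,Mac,KW}. Section \ref{s4} provides an almost conserved norm for the linearized equation. It comes from separating positive and negative frequencies, in the spirit of the adiabatic theory of \cite{Nen}. Section \ref{s5} proves Theorem \ref{t3}. In Section \ref{s6} we show that essential sets can be shadowed, and that one exists whenever $\sum\kappa_i\ne0$.

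\section{The equations for the cores}\label{s2}

In Sections \ref{s2}--\ref{s5} constants depend only on $h$, $R$, $W$ and the $\kappa_i$. The small parameter is
\[
\lambda=\ve/d\ \ge\ \ve\ell .
\]

\subsection{The Green's function}
The following standard facts are proved in the Appendix.

\begin{lemma}\label{green}
$L$ has a symmetric, rotation invariant Green's function $G$, analytic off the diagonal. Near the diagonal
\begin{equation}\label{G}
G(x,x')=-\frac{G_1(x,x')}{4\pi}\log\big[(x-x')\cdot S(x,x')(x-x')\big]+G_2(x,x'),
\end{equation}
where $G_1,G_2,S$ are analytic, $G_1(x,x)=a(x)$ and $S(x,x)=A(x)^{-2}$. Each datum in $C^\infty_c$ generates a unique smooth global solution of \eqref{2d}. It depends continuously on the datum and conserves $E=\frac12\int\psi w$ and $M=\int|x|^2w$.
\end{lemma}

In particular, on bounded sets $G$ extends holomorphically to distance $c|x-x'|$ from $(x,x')$, with $|\nabla G|\le C/|x-x'|$. We write $\UU_\varrho$ for the $\varrho$-neighbourhood of $\UU$ in $\C^{2N}$, and we fix $\varrho=c_0d$ with $c_0$ small. Dot products are extended bilinearly.

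\subsection{Level curves}
On the annulus $\A=\{1/2\le|y|\le1\}$, with polar coordinates $(r,\theta)$, put
\[
d\mu=-W'(r)\,dr,\qquad d\nu=d\mu\,d\theta,\qquad \mm f=\int yf\,d\nu .
\]
The functions $y_1,y_2$ are orthonormal in $L^2(\nu)$. Let $\Pi f$ be $f$ minus its angular means minus $y\cdot\mm f$. This projection commutes with $\pp_\theta$. All these operations act componentwise on $\C^N$-valued functions, and we set
\[
\XX^n=\Pi\,C^n(\A;\C^N).
\]
We extend functions on $\A$ to functions supported in $\{1/4<r<3/2\}$ by a fixed linear operator acting in $r$ and bounded in every $C^n$. For $\xi\in\XX^1$ small define
\[
Z_i(y)=y\sqrt{1+2\xi_i(y)/r^2},\qquad X_i=P_i+\ve A_iZ_i,\qquad A_i=A(P_i).
\]
For real $(P,\xi)$, let $w[P,\xi]$ be the right-hand side of \eqref{ansatz}. Since $\det DZ_i=1+\pp_r\xi_i/r$, its $i$-th term has integral $\kappa_i$. Put
\begin{gather*}
c_{ij}=G(P_i,P_j)\ \ (i\ne j),\qquad c_{ii}=\tfrac{\ell}{2\pi}a(P_i)+G_2(P_i,P_i),\\
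g_{ij}(y,y')=G(X_i(y),X_j(y'))-c_{ij}.
\end{gather*}
Up to an additive constant, $\psi\circ X_i$ equals
\[
\Psi_i(P,\xi)=\sum_j\kappa_j\int g_{ij}(\cdot,y')\,W(y')\det DZ_j(y')\,dy' .
\]

We use the fast time $s=t/\ve^2$ and write $dP/ds=\ve v$. For $u\in\C^{2N}$ let
\[
(\chi u)_i=\det\Big(A_i^{-1}u_i+\frac\ve2A_i^{-1}(u_i\cdot\nabla A)(P_i)Z_i,\ Z_i\Big).
\]
The matrix $A^{-1}(u_i\cdot\nabla A)$ is traceless. Hence, with $[\alpha,\beta]=\ve^{-2}\det(\pp_\alpha X,\pp_\beta X)$ in each component,
\begin{equation}\label{br}
[s,\theta]=\pp_s\xi+\pp_\theta(\chi v),\qquad [s,r]=\pp_r(\chi v),\qquad [r,\theta]=r+\pp_r\xi .
\end{equation}
The curves $\theta\mapsto X_i(r,\theta)$ move with the fluid exactly when $[s,\theta]=\pp_\theta\Psi$, that is, when
\begin{equation}\label{sys}
\frac{dP}{ds}=\ve v,\qquad \pp_s\xi=\pp_\theta(\Psi-\chi v).
\end{equation}

\subsection{Expansion of the stream function}
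Let $\psi_0=-\frac1{2\pi}\log|\cdot|*W$, let $\Omega_0=-\psi_0'/r>0$, and define
\[
\Lambda\eta=\Omega_0\eta+\frac1{2\pi}\int\log|\cdot-y'|\,\eta(y')\,d\nu,\qquad \cA^0=\operatorname{diag}\big(\kappa_ia(P_i)\big)\Lambda .
\]
For a kernel $g$ on $B_2\times B_2$ let
\[
|g|_n=\sup|y-y'|\,\big(|\mathcal Vg|+|\nabla\mathcal Vg|\big),
\]
where $\mathcal V$ runs over products of at most $n-1$ of the fields $\pp_{y_1}+\pp_{y_1'}$, $\pp_{y_2}+\pp_{y_2'}$ and $\pp_\theta+\pp_{\theta'}$. Integration by parts gives
\begin{equation}\label{pot}
\Big\|\int g(\cdot,y')f(y')\,dy'\Big\|_{C^n}\le C|g|_n\|f\|_{C^{n-1}}\quad\text{if }\operatorname{supp}f\subset\overline B_1 .
\end{equation}

\begin{lemma}\label{ker}
Let $n=1$ or $n=10$. For $P\in\UU_\varrho$ and $\xi$ in a fixed small ball of $\XX^n$, the kernels $g_{ij}$ and the map $\Psi$ are holomorphic, in the norms $|\cdot|_n$ and $C^n$ respectively. We have
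\begin{equation}\label{gest}
\Big|g_{ii}+\frac{a(P_i)}{2\pi}\log|y-y'|\Big|_n\le C(\lambda+\|\xi\|_{C^n}),\qquad \|g_{ij}\|_{C^n}\le C\lambda\quad(i\ne j),
\end{equation}
and, in $C^n$,
\begin{equation}\label{Psi}
\begin{aligned}
\Psi_i(P,0)&=\kappa_ia(P_i)\psi_0+O(\lambda),\\
\Psi(P,\xi)-\Psi(P,0)&=-\cA^0\xi+O\big(\lambda\|\xi\|_{C^n}+\|\xi\|_{C^n}^2\big).
\end{aligned}
\end{equation}
For fixed $v$, $D_\xi(\Psi-\chi v)\eta=-\Omega\eta+\mathcal K\eta$, where
\begin{equation}\label{lin}
\Omega_i=-\frac{\pp_r(\Psi-\chi v)_i}{r+\pp_r\xi_i},\qquad (\mathcal K\eta)_i=\sum_j\kappa_j\int g_{ij}(\cdot,y')\eta_j(y')\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
For $i\ne j$, use $|\nabla^kG|\le Cd^{-k}$ and $X_i-P_i=O(\ve)$ in $C^n$. For $i=j$ put $\Delta Z=Z_i(y)-Z_i(y')$. By \eqref{G},
\[
g_{ii}=-\frac{G_1}{4\pi}\log(\Delta Z\cdot A_iSA_i\Delta Z)+\frac\ell{2\pi}\big(G_1-a(P_i)\big)+G_2-G_2(P_i,P_i),
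\]
with $G_1,G_2,S$ evaluated at $(X_i(y),X_i(y'))$. In $C^n$ these differ by $O(\ve)$ from their values at $(P_i,P_i)$, where $A_iSA_i=I$. The argument of the logarithm has real part at least $|y-y'|^2/2$. Also $|\mathcal V\Delta Z|\le C|y-y'|$ and $|\nabla\mathcal V\Delta Z|\le C$. The chain rule therefore gives
\[
g_{ii}=-\frac{a(P_i)}{4\pi}\log(\Delta Z\cdot\Delta Z)+O(\ve\ell)
\]
in $|\cdot|_n$, and the first term is bounded. Bounded and pointwise holomorphic maps into these spaces are holomorphic. So \eqref{gest} follows from Cauchy's estimates, and $\Psi$ is holomorphic by \eqref{pot}.

For real arguments, varying $\xi$ by $\eta$ moves the point $Z_i(y)$ by $\eta_i\,\pp_rZ_i/(r+\pp_r\xi_i)$. It also adds the area $\eta_j\,d\theta$ to each set in the formula $W\circ Z_j^{-1}=\int1_{Z_j(B_r)}\,d\mu$. This proves \eqref{lin}, which extends by analyticity.

Finally, $\Psi_i$ is $\kappa_ia(P_i)$ times the same functional for the kernel $-\frac1{2\pi}\log|z-z'|$, plus a holomorphic term of size $O(\lambda)$. That functional equals $\psi_0$ at $\xi=0$, and its derivative there is $-\Lambda$ by the computation just made. This gives \eqref{Psi}.
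\end{proof}

The next lemma is a form of Arnold's stability criterion; compare \cite{GS}.

\begin{lemma}\label{Lam}
We have $\Lambda y_1=\Lambda y_2=0$ and $\mm\Lambda=0$. Moreover $\Lambda\ge c>0$ on $\Pi L^2(\nu)$, and $\Lambda$ is invertible on $\XX^{10}$.
\end{lemma}

\begin{proof}
Let $r_<$ and $r_>$ be the smaller and the larger of $r,r'$. On the angular mode $m\neq0$, $\Lambda$ acts by
\[
\Lambda_mf=\Omega_0f-\frac1{2|m|}\int\Big(\frac{r_<}{r_>}\Big)^{|m|}f(r')\,d\mu(r'),\qquad \Omega_0(r)=\frac1{2r^2}\int r_<^2\,d\mu(r').
\]
Thus $\Lambda_1r=0$, and $\mm\Lambda=0$ by symmetry. In $L^2(\mu)$,
\[
\langle\Lambda_1f,f\rangle=\frac14\iint r_<^2\Big|\frac{f(r)}r-\frac{f(r')}{r'}\Big|^2d\mu\,d\mu\ \ge\ c\operatorname{dist}(f,\C r)^2 .
\]
Applying $\Lambda_1\ge0$ to $|f|$ gives $\Lambda_m\ge\Omega_0/2$ for $|m|\ge2$.

Since $W'$ vanishes to infinite order on $\pp\A$, the operator $\Lambda-\Omega_0$ maps $C^{10}$ to $C^{11}$. Hence $\Lambda$ is Fredholm of index zero on $\XX^{10}$. An element $\eta$ of its kernel vanishes $\nu$-almost everywhere. Then $\Omega_0\eta=\Lambda\eta=0$ on all of $\A$.
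\end{proof}

\subsection{The velocity of the centres}
The constraint $\mm\xi=0$ in \eqref{sys} requires $\mm\pp_\theta(\Psi-\chi v)=0$. At $\xi=0$ we have $\mm\pp_\theta(\chi v)_i=A_i^{-1}v_i$. So this condition defines a holomorphic function $v(P,\xi)$. By \eqref{Psi} and Lemma \ref{Lam},
\begin{equation}\label{v}
|v(P,0)|\le C\lambda,\qquad |v(P,\xi)-v(P,0)|\le C\big(\lambda\|\xi\|_{C^1}+\|\xi\|_{C^1}^2\big).
\end{equation}

Let $P$ be real and let $w_i$ be the terms of $w[P,0]$. Since $\mm\pp_\theta\Psi_i=\int W\nabla^\perp_y\Psi_i$, we find that $\kappa_iv_i(P,0)/\ve$ equals
\begin{equation}\label{mean}
\int w_i\nabla^\perp\psi=\frac12\iint(\nabla_x+\nabla_{x'})^\perp G\,w_iw_i+\sum_{j\ne i}\iint\nabla^\perp_xG\,w_iw_j .
\end{equation}
The last integral is $\kappa_i\kappa_j\nabla_x^\perp G(P_i,P_j)+O(\ve/d^2)$. In the first we insert \eqref{G}, differentiate, and freeze the coefficients at $(P_i,P_i)$. This costs $O(\ve\ell)$. The term in which $S$ is differentiated averages, over the directions of $y-y'$, to a multiple of $\nabla\log\det S(x,x)=0$. What is left is the self-interaction part of $\nabla^\perp_{P_i}H_\ve$. Therefore
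\begin{equation}\label{v0}
v_i(P,0)=\ve\kappa_i^{-1}\nabla^\perp_{P_i}H_\ve+O(\lambda^2).
\end{equation}

Lemma \ref{ker} also shows that $E$ and $M$, evaluated at $w[P,\xi]$, are holomorphic, with
\begin{equation}\label{EM}
E=H_\ve(P)+O(\lambda+\|\xi\|_{C^1}),\qquad M=\sum_i\kappa_iP_i\cdot P_i+O(\ve).
\end{equation}

\section{Construction of the approximate solution}\label{s3}

We write $\DD_u=\ve\,u\cdot\nabla_P$. The following lemma will be used twice.

\begin{lemma}\label{iter}
Let $B$ be the ball of radius $4C_1\lambda$ in a complex Banach space $\XX$, and let $\varrho_1\ge\varrho/4$. Let $f(P,x)\in\XX$, $v(P,x)\in\C^{2N}$ and the operator $J(P)$ on $\XX$ be holomorphic on $\UU_{\varrho_1}\times B$. Assume
\[
\|f(P,0)\|\le C_1\lambda,\quad \operatorname{Lip}_xf\le\tfrac14,\quad |v|\le C_2\lambda,\quad \operatorname{Lip}_xv\le C_2,\quad\|J\|\le C_2 .
\]
If $\lambda$ is small, there is a holomorphic map $x:\UU_{\varrho_1/2}\to B$ with
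\[
\|x-f(P,x)-J\DD_{v(P,x)}x\|\le e^{-c/\lambda^2}.
\]
\end{lemma}

\begin{proof}
Let $x_0=0$ and $x_{n+1}=f(P,x_n)+J\DD_{v(P,x_n)}x_n$. Put $\Delta=4C_2^2(1+4C_1)\ve\lambda$, and let $e_n$ be the supremum of $\|x_{n+1}-x_n\|$ on $\UU_{\varrho_1-n\Delta}$. By induction and Cauchy's estimates, $\|x_n\|\le2C_1\lambda$ and
\[
e_n\le\Big(\frac14+\frac{C_2^2\ve\lambda}\Delta+\frac{4C_1C_2^2\ve\lambda}\Delta\Big)e_{n-1}=\frac12e_{n-1}.
\]
Take $x=x_n$ with $n=\lfloor\varrho_1/(2\Delta)\rfloor\ge c/\lambda^2$.
\end{proof}

\begin{prop}\label{approx}
There is a holomorphic map $\xi_*:\UU_{\varrho/2}\to\XX^{10}$, real on $\UU$ and rotation equivariant, with $\|\xi_*\|_{C^{10}}\le C\lambda$ and
\begin{equation}\label{res}
\DD\xi_*=\pp_\theta(\Psi_*-\chi_*v_*)+\cR,\qquad \|\cR\|_{C^9}\le e^{-c/\lambda^2}.
\end{equation}
Here a star means evaluation at $(P,\xi_*(P))$, and $\DD=\DD_{v_*}$.
\end{prop}

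\begin{proof}
Let $F=\Pi(\Psi-\chi v)$ with $v=v(P,\xi)$. The choice of $v$ gives $\pp_\theta F=\pp_\theta(\Psi-\chi v)$. By \eqref{Psi} and \eqref{v}, $F=-\cA^0\xi+O(\lambda+\|\xi\|_{C^{10}}^2)$ on a fixed ball of $\XX^{10}$. Put
\[
f=\xi+(\cA^0)^{-1}F,\qquad J=-(\cA^0)^{-1}\pp_\theta^{-1}.
\]
Then $f=O(\lambda)$ on the ball of radius $\sqrt\lambda$. Its Lipschitz constant on a ball of radius $O(\lambda)$ is therefore $O(\sqrt\lambda)$, and Lemma \ref{iter} applies. The iteration preserves reality and equivariance.
\end{proof}

We define $V_\ve=v_*/\ve$. Then \eqref{V} follows from \eqref{v} and \eqref{v0}.

\section{Linear theory}\label{s4}

Let $\cA=\Omega-\mathcal K$ be the operator in \eqref{lin} at $(P,\xi_*,v_*)$. For real $P$ it is real, and symmetric for the form $\sum\kappa_i\int\eta_i\eta_i'\,d\nu$. A displacement of the centres deforms the approximate solution by
\begin{equation}\label{T}
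\TT u=\DD_u\xi_*+\pp_\theta(\chi_*u),\qquad (\TT u)_i=y\cdot A_i^{-1}u_i+O(\lambda|u|)\ \text{ in }C^9 .
\end{equation}
The estimate holds on $\UU_{\varrho/4}$. The projection onto $\ker\mm$ along the range of $\TT$, and the linearized operator on $\ker\mm$, are
\[
\Pi_P=I-\TT(\mm\TT)^{-1}\mm,\qquad \LL=-\Pi_P\pp_\theta\cA .
\]

For $\zeta$ with zero angular means, let $\zeta_{i,m}$ be the $m$-th angular mode of $\zeta_i$. We use the Hilbert space $\HH$ and the Hermitian form given by
\[
\|\zeta\|^2=\sum_{i,m}\frac1{|m|}\int|\zeta_{i,m}|^2d\nu,\qquad \mathfrak s(\zeta,\zeta')=\sum_{i,m}\frac{\kappa_i}m\int\zeta_{i,m}\overline{\zeta'_{i,m}}\,d\nu .
\]
For real $P$, the symmetry of $\cA$ gives
\begin{equation}\label{skew}
\operatorname{Re}\mathfrak s(\pp_\theta\cA\zeta,\zeta)=0\quad\text{if }\pp_\theta\zeta\in\HH .
\end{equation}
Let $\HH_n$ consist of the elements of $\ker\mm$ whose $i$-th component lies in the mode $m=n\operatorname{sgn}\kappa_i$, for every $i$. Put $\HH_\pm=\bigoplus_{\pm n>0}\HH_n$. Then $\ker\mm=\HH_+\oplus\HH_-$, and complex conjugation exchanges the two summands. The form $\mathfrak s$ is positive definite on $\HH_+$, whatever the signs of the $\kappa_i$.

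From now on $\delta=e^{-c/\lambda^2}$, with $c$ small enough. The aim of this section is the following estimate.

\begin{prop}\label{adia}
For $P\in\UU$ there is a quadratic form $\mathcal N_P$ on the real elements of $\ker\mm$ with $c\|\eta\|^2\le\mathcal N_P(\eta)\le C\|\eta\|^2$ and the following property. If $dP/ds=\ve v$ and $\eta(s)$ is a real $C^1$ path in $\XX^1$, then
\[
\Big|\frac d{ds}\mathcal N_P(\eta)\Big|\le C\|\eta\|\Big(\|\pp_s\eta-\LL\eta\|+(\delta+|v-v_*|)\|\eta\|\Big).
\]
\end{prop}

We first show that the range of $\TT$ is almost invariant.

\begin{lemma}\label{tan}
For $P\in\UU$, the function $(\DD\TT)u+\pp_\theta\cA\TT u$ lies within $C\delta|u|$ of the range of $\TT$, in the norm of $\HH$.
\end{lemma}

\begin{proof}
By linearity we may take $u$ real. Let $P(s,\beta)$ be a family of solutions of $\pp_sP=\ve v_*$ with $\pp_\beta P=\ve u(s)$, and take $\xi=\xi_*(P)$. Then $[\beta,\theta]=\TT u$ and $[s,\theta]=\pp_\theta\Psi+\cR$. Write
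\[
\pp_\beta X=\frac{\TT u}{[r,\theta]}\,\pp_rX+k\,\pp_\theta X,\qquad k=\frac{[r,\beta]}{[r,\theta]},\qquad \|k\|_{C^1}\le C|u| .
\]
As in the proof of \eqref{lin}, and up to a constant in the first identity,
\[
\pp_\beta\Psi=\mathcal K\TT u+\frac{\TT u}{[r,\theta]}\pp_r\Psi+k\,\pp_\theta\Psi,\qquad [s,\beta]=\frac{\TT u}{[r,\theta]}[s,r]+k[s,\theta].
\]
By \eqref{br}, their difference is $-\cA\TT u-k\cR$. The identity $\pp_s[\beta,\theta]=\pp_\beta[s,\theta]-\pp_\theta[s,\beta]$ now reads
\[
(\DD\TT)u+\TT\pp_su=-\pp_\theta\cA\TT u+\DD_u\cR-\pp_\theta(k\cR).
\]
We conclude by \eqref{res} and Cauchy's estimates.
\end{proof}

Next we deform $\HH_+$ into an almost invariant graph.

\begin{lemma}\label{ric}
There is a holomorphic family $Y(P):\HH_+\to\HH_-$, $P\in\UU_{\varrho/8}$, with $\|Y\|+\|\pp_\theta Y\|+\|Y\pp_\theta\|\le C\lambda$ and
\[
\big\|\DD Y-\LL_{-+}-\LL_{--}Y+Y\LL_{++}+Y\LL_{+-}Y\big\|\le\delta .
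\]
\end{lemma}

\begin{proof}
Write $\LL=\LL^0+\LL^1$ with $\LL^0=-\pp_\theta\cA^0$. On $\HH_n$ we have $\LL^0=-\ii n\Theta_n$, where $\Theta_n=\operatorname{diag}(|\kappa_i|a(P_i))\Lambda$. By Lemma \ref{Lam}, $\operatorname{Re}\Theta_n\ge c$. We claim that on $\UU_{\varrho/4}$ the blocks $\LL^1_{nn'}:\HH_{n'}\to\HH_n$ satisfy
\begin{equation}\label{block}
\|\LL^1_{nn'}\|\le C\lambda\,|nn'|^{1/2}(1+|n-n'|)^{-9}.
\end{equation}

Consider $\cA-\cA^0$ on $L^2(\nu)$. Within one core it consists of a multiplier of size $O(\lambda)$ in $C^9$ and a kernel of size $O(\lambda)$ in $|\cdot|_{10}$. By Schur's test, this operator and its first nine commutators with $\pp_\theta$ have norm $O(\lambda)$. Between different cores the kernel is $O(\lambda)$ in $C^{10}$. In both cases the blocks are $O(\lambda(1+|n-n'|)^{-9})$ in $L^2(\nu)$. Applying $\pp_\theta$ and passing to the norm of $\HH$ produces the factor $|nn'|^{1/2}$. The rest of $\LL^1$ is
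\[
\Pi\TT(\mm\TT)^{-1}\mm\pp_\theta(\cA-\cA^0).
\]
By \eqref{T}, its blocks are $O(\lambda|n'|^{1/2}|nn'|^{-9})$. This proves \eqref{block}.

For $Y:\HH_+\to\HH_-$ and $k=0,1$ set
\[
\|Y\|_k=\sum_{n<0<n'}(|n|+n')^k\|Y_{nn'}\| .
\]
The operator $\mathcal SY=\LL^0Y-Y\LL^0$ acts on blocks by $\ii(|n|\Theta_nY_{nn'}+n'Y_{nn'}\Theta_{n'})$. Its inverse is
\[
(\mathcal S^{-1}B)_{nn'}=-\ii\int_0^\infty e^{-t|n|\Theta_n}B_{nn'}e^{-tn'\Theta_{n'}}\,dt .
\]
So $\mathcal S$ is an isomorphism from $\|\cdot\|_1$ to $\|\cdot\|_0$, with uniform bounds. Since $|n-n'|=|n|+|n'|$ when the signs differ, \eqref{block} gives
\[
\|\LL_{-+}\|_0\le C\lambda,\quad \|\LL^1_{--}Y\|_0+\|Y\LL^1_{++}\|_0\le C\lambda\|Y\|_1,\quad \|Y\LL_{+-}Y'\|_0\le C\lambda\|Y\|_0\|Y'\|_0 .
\]
We may therefore apply Lemma \ref{iter} in the norm $\|\cdot\|_1$, with $v=v_*$, $J=\mathcal S^{-1}$ and
\[
f=\mathcal S^{-1}\big(-\LL_{-+}-\LL^1_{--}Y+Y\LL^1_{++}+Y\LL_{+-}Y\big).\qedhere
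\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{adia}]
The equation $z+\overline{Yz}=\eta_+$ has a unique solution $z\in\HH_+$. With $\zeta=z+Yz$ we have $\eta=\zeta+\bar\zeta$. If $\pp_\theta\eta\in\HH$, then $\pp_\theta\zeta\in\HH$, because $\pp_\theta Y$ is bounded.

The form $\mathfrak s$ is non-degenerate on the linear functions of $y$, and these are $\mathfrak s$-orthogonal to $\ker\mm$. By \eqref{T} there is a unique $u=O(\lambda\|\zeta\|)$ such that $\zeta^\sharp=\zeta-\TT u$ is $\mathfrak s$-orthogonal to the range of $\TT$. Define
\[
\mathcal N_P(\eta)=\mathfrak s(\zeta^\sharp,\zeta^\sharp).
\]
As $\zeta^\sharp=\eta_++O(\lambda\|\eta\|)$, this is comparable with $\|\eta\|^2$.

Let $f=\pp_s\eta-\LL\eta$ and $\mathcal E=\|f\|+(\delta+|v-v_*|)\|\eta\|$. By Cauchy's estimates, $\pp_sY-\DD Y$ and $\pp_s\TT-\DD\TT$ are $O(|v-v_*|)$. With $\phi=\pp_sz-(\LL\zeta)_+$, Lemma \ref{ric} gives
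\[
\pp_s\zeta-\LL\zeta=\phi+Y\phi+O(\mathcal E).
\]
Adding the conjugate equation and projecting on $\HH_+$ yields $\phi+\overline{Y\phi}=f_++O(\mathcal E)$. Hence $\phi=O(\mathcal E)$ and $\pp_s\zeta=\LL\zeta+O(\mathcal E)$. By Lemma \ref{tan}, for some $u'$,
\[
\pp_s\zeta^\sharp=-\pp_\theta\cA\zeta^\sharp+\TT u'+O(\mathcal E).
\]
The first term does not contribute to $2\operatorname{Re}\mathfrak s(\pp_s\zeta^\sharp,\zeta^\sharp)$, by \eqref{skew}. Neither does the second, by orthogonality.
\end{proof}

\section{Solving the non-linear problem}\label{s5}

We now prove Theorem \ref{t3} for $t\ge0$; negative times are treated in the same way. Mollifying $\xi_*(P^0)$ at scale $\delta$ and applying $\Pi$, we obtain a smooth real $\xi^0$, continuous in $P^0$, with
\[
\|\xi^0-\xi_*(P^0)\|_{C^1}\le\delta,\qquad \|\xi^0\|_{C^{10}}\le C\lambda .
\]
Let $w$ be the smooth global solution with datum $w[P^0,\xi^0]$.

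We transport the initial curves $X_i(r,\cdot)$, $1/2\le r\le1$, by the flow. Suppose that at some time they are described by $(P,\xi)$, with $P\in\UU$ and $\xi$ small in $\XX^1$. At nearby times, and for every nearby $\tilde P$, they are described by $(\tilde P,\tilde\xi)$ with $\tilde\xi$ smooth. The angular means of $\tilde\xi$ vanish because areas are conserved. By \eqref{br}, the derivative of $\mm\tilde\xi$ in $\tilde P$ is the invertible matrix $-\ve^{-1}\mm\pp_\theta\chi$. Thus the condition $\mm\xi=0$ continues $(P,\xi)$ uniquely as a smooth solution of \eqref{sys}, with $v=v(P,\xi)$. It depends continuously on $P^0$.

Let $\eta=\xi-\xi_*(P)$ and $T=\delta^{-\gamma}$, where $\gamma>0$ is small. Consider an interval $[0,s_1]$, $s_1\le T$, on which $P\in\UU$ and
\begin{equation}\label{boot}
\|\eta\|\le\delta^{1/2},\qquad \|\eta\|_{C^1}\le\delta^{1/4}.
\end{equation}
We shall improve both bounds. The exponents in the factors $T^C$ below do not depend on $\gamma$.

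\medskip\noindent{\em Step 1: $\|\eta\|_{C^{10}}\le T^C$.}
Fix a core and use the coordinate $z=A_i^{-1}(x-P_i)/\ve$. In the time $s$, particles move with velocity $U=\nabla_z^\perp\psi$ plus a bounded, divergence-free affine field. In $B_3$ we have $|\nabla_z\psi|\le C$ and
\[
-\operatorname{div}_z(A_i^{-1}KA_i^{-1}\nabla_z\psi)=\kappa_i\tilde w,\qquad \tilde w=W\circ Z_i^{-1}.
\]
Schauder's estimates and interpolation give
\begin{equation}\label{sch}
\|U\|_{C^n(B_2)}\le C\big(1+\|\tilde w\|_{C^{n-1}}^{1/2}\|\tilde w\|_{C^n}^{1/2}\big),\qquad 1\le n\le10 .
\end{equation}
In particular $U$ is bounded in $C^1$.

Let $\Phi_{s,s'}$ be the flow of $U$ from time $s'$ to time $s$, restricted to the moving annulus $Z_i(\A)$. In the labels $(r,\theta)$ it preserves $r$, and $\theta$ moves with a speed that is bounded in $C^1$. It also preserves the area $(r+\pp_r\xi_i)\,dr\,d\theta$, so $\pp\theta(s)/\pp\theta(s')$ is bounded. Duhamel's formula then gives $\pp\theta(s)/\pp r=O(T)$. Hence $|D\Phi_{s,s'}|\le CT$ for all $s,s'\in[0,s_1]$.

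Suppose that $U$, $\Phi$ and $\tilde w$ are bounded by $T^C$ in $C^{n-1}$, where $2\le n\le10$. Let $U_n=1+\sup_s\|U\|_{C^n}$. The derivative $D^n\Phi$ solves the variational equation with a source bounded by $T^CU_n$, so $|D^n\Phi|\le T^CU_n$. The same bound holds for $\|\tilde w\|_{C^n}$, since $\tilde w$ is transported and is locally constant off the annulus. By \eqref{sch}, $U_n\le T^CU_n^{1/2}$. So $U_n\le T^C$, and the induction continues up to $n=10$.

The label $r$, as a function of $z$, is transported as well, and so is bounded by $T^C$ in $C^{10}$. Its radial derivative is close to $1$. Implicit differentiation gives $\|\xi\|_{C^{10}}\le T^C$.

\medskip\noindent{\em Step 2: the $C^1$ bound.}
Subtracting \eqref{res} from \eqref{sys} gives
\begin{equation}\label{eta}
\pp_s\eta=\pp_\theta\big[(\Psi-\chi v)(P,\xi)-(\Psi-\chi v)(P,\xi_*)\big]-\TT(v-v_*)-\cR,
\end{equation}
with the same $v=v(P,\xi)$ in both terms. The bracket equals $-\tilde\Omega\eta+\tilde{\mathcal K}\eta$, where $\tilde\Omega$ and $\tilde{\mathcal K}$ are the averages of \eqref{lin} over the segment from $\xi_*$ to $\xi$. The function $\tilde\Omega$ is real, of class $C^1$, and bounded by $C$. The kernel of $\tilde{\mathcal K}$ is bounded in $|\cdot|_1$.

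Applying $\mm$ and integrating by parts gives $|v-v_*|\le C(\|\eta\|_{L^1(\nu)}+\delta)$. Now multiply \eqref{eta} by $\operatorname{sgn}\eta$ and integrate over $\A$ with respect to Lebesgue measure. The term with $\tilde\Omega$ drops out, and
\[
\frac d{ds}\|\eta\|_{L^1(\A)}\le C\big(\|\eta\|_{L^1(\nu)}+\delta\big).
\]
We use the interpolation inequalities
\[
\|\eta\|_{L^2(\nu)}\le C\|\eta\|^{20/21}\|\eta\|_{C^{10}}^{1/21},\qquad \|\eta\|_{C^1}\le C\|\eta\|_{L^1(\A)}^{3/4}\|\eta\|_{C^{10}}^{1/4}.
\]
Together with \eqref{boot} and Step 1, they give $\|\eta\|_{C^1}\le T^C\delta^{5/14}\le\delta^{1/3}$ if $\gamma$ is small.

\medskip\noindent{\em Step 3: the bound in $\HH$.}
The maps $\Psi$, $\chi$ and $v$ are holomorphic and bounded on a fixed ball of $\XX^1$. So $|v-v_*|\le C\|\eta\|_{C^1}$, and the bracket in \eqref{eta} is $-\cA\eta+O(\|\eta\|_{C^1}^2)$ in $C^1$. Applying $\Pi_P$ to \eqref{eta}, we get $\|\pp_s\eta-\LL\eta\|\le C\delta^{2/3}$. Proposition \ref{adia} yields
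\[
\|\eta\|\le CT\delta^{2/3}\le\delta^{3/5}.
\]

By continuity, the bound
\begin{equation}\label{final}
\|\xi-\xi_*(P)\|_{C^1}\le\delta^{1/3}
\end{equation}
holds for $t\le\ve^2T=\lambda^2d^2\delta^{-\gamma}$, as long as $P$ stays in $\UU$. Since $\dot P-V_\ve=(v-v_*)/(\lambda d)$, Theorem \ref{t3} follows after decreasing $c$. \qed

\section{The reduced problem}\label{s6}

We work in the variables \eqref{coord}, in which rotations become translations in the imaginary direction. On compact collision-free sets, Lemma \ref{green} gives
\begin{equation}\label{Hlim}
H_\ve={\rm const}+\frac{a_0}{2\pi}\Big(b\sum_i\kappa_i^2\operatorname{Re}p_i-\sum_{i<j}\kappa_i\kappa_j\log|p_i-p_j|\Big)+O\Big(\frac{\log\ell}\ell\Big),
\end{equation}
and the same holds on a fixed complex neighbourhood. The Jacobian of $P_i\mapsto p_i$ is $a_0\ell^2(1+o(1))$. Hence the system $\kappa_i\dot P_i=\nabla^\perp_{P_i}H_\ve+O(1)$ becomes \eqref{law} up to $o(1)$. Along it,
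\begin{equation}\label{drift}
\frac d{d\sigma}\sum_i\kappa_i\operatorname{Im}p_i=-b\sum_i\kappa_i^2+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}{\rm(b)}]
The cores are disjoint and far apart, so each $w_i$ is transported. Take $P_i$ to be its centre of mass. Then $\kappa_i\dot P_i$ is given by \eqref{mean}. The bounds on $w_i$ give $\iint|\log(|x-x'|/\ve)|\,w_iw_i\le C$. By \eqref{G} it follows that $\kappa_i\dot P_i=\nabla^\perp_{P_i}H_\ve+O(1)$, so \eqref{drift} holds. When $\sum\kappa_i=0$, the sum $\sum\kappa_i\operatorname{Im}p_i$ depends only on the shape, and is therefore bounded. Thus the $\sigma$-interval has bounded length.
\end{proof}

\subsection{Shadowing: proof of Theorem \ref{t2}}
We apply Theorem \ref{t3} with $R=r_0+1$ and $d=c'/\ell$, where $c'$ is small. In the variables \eqref{coord}, $V_\ve$ converges to the vector field of \eqref{law}. It is holomorphic and bounded on fixed complex neighbourhoods, so the convergence holds in $C^2_{\rm loc}$. Part (a) follows from \eqref{t3est} and Gronwall's inequality.

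For part (b), call a quantity {\em negligible} if it is $O(\exp(-c(\ve\ell)^{-2}))$ for some $c>0$. Let $\mathsf M=\sum\kappa_i\operatorname{Re}p_i$. Modulo rotations, a configuration is described by $z=(\mathsf M,q)\in\R^{2N-1}$. Let $\varphi^\sigma$ be the flow of $V_\ve$ in these coordinates.

Evaluate $E$ and $M$ at $w[P,\xi_*(P)]$. By \eqref{EM} and \eqref{Hlim}, suitable affine combinations $\mathsf H_\ve$, $\mathsf M_\ve$ of these functions converge to $\mathsf H$, $\mathsf M$ in $C^2_{\rm loc}$. By \eqref{final} and the conservation of $E$ and $M$, they change by a negligible amount along the paths of Theorem \ref{t3}. By \eqref{t3est}, the same is true along $\varphi^\sigma$ for bounded $\sigma$.

\medskip\noindent{\em Step 1: an almost closed orbit.}
We find $z_\ve$, within $o(1)$ of $\{0\}\times\mathcal Q$, and $\sigma_\ve\in[c,C]$ such that $\varphi^{\sigma_\ve}(z_\ve)-z_\ve$ is negligible.

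In case (ii), use $(\mathsf M_\ve,\mathsf H_\ve,\varsigma)$ as coordinates on the section. Start from $\mathsf M_\ve=0$ and the given energy. The $\varsigma$-component of the return map converges uniformly to $\mathcal P$. By the degree condition it has a fixed point, and such points accumulate only at fixed points of $\mathcal P$. The other two coordinates change by negligible amounts.

In case (i), the limiting vector field for $q$ is antiholomorphic, so its isolated zero has non-zero degree. Hence the $q$-component of $V_\ve$ vanishes at some $z_\ve=(0,q_\ve)$ with $q_\ve\to\mathcal Q$. The function $\sigma\mapsto\mathsf M_\ve(\varphi^\sigma z_\ve)$ has negligible oscillation on $[0,1]$ and bounded second derivative. Its derivative is therefore negligible. It follows that $V_\ve(z_\ve)$ is negligible, and we take $\sigma_\ve=1$.

\medskip\noindent{\em Step 2: choice of the initial configuration.}
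Redefine $\delta=\exp(-c(\ve\ell)^{-2})$, with $c$ so small that $\delta$ bounds the negligible errors above and Theorem \ref{t3} covers $\sigma\le1/\delta$. Let $n_0=\lfloor\delta^{-1/(5N)}\rfloor$ and $B=D\varphi^{\sigma_\ve}(z_\ve)$. The recursion
\begin{equation}\label{rec}
\zeta_{n+1}=B\zeta_n+e_n,\qquad 0\le n<n_0,
\end{equation}
has a linear solution operator $\zeta=\mathcal Ie$ of norm at most $(Cn_0)^{2N}$ in the supremum norm. To see this, put $B$ in triangular form by a unitary matrix and solve the scalar equations one after another. Solve forward from $n=0$ if the eigenvalue has modulus at most $1$, and backward from $n=n_0$ otherwise, with zero data. Then take real parts.

For $|\zeta_0|\le\sqrt\delta$, take the solution of Theorem \ref{t3} which starts at $z_\ve+\zeta_0$ with $\sum\kappa_i\operatorname{Im}p_i=0$. Let $z_\ve+\zeta_n$ be its position at $\sigma=n\sigma_\ve$. As long as $|\zeta_k|<3\sqrt\delta$ for all $k\le n$, equation \eqref{rec} holds with $|e_n|\le C\delta$, and $e_n$ is continuous in $\zeta_0$. Let $\vartheta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
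\[
\tilde e_n(\zeta_0)=e_n\prod_{k\le n}\vartheta\big(|\zeta_k|/\sqrt\delta\big),
\]
extended by zero, is continuous on the whole ball. Moreover $\sup_n|(\mathcal I\tilde e)_n|\le C\delta^{3/5}\le\sqrt\delta$. By Brouwer's theorem, the map $\zeta_0\mapsto(\mathcal I\tilde e(\zeta_0))_0$ has a fixed point. For this datum, induction on $n$ shows that all the cut-offs equal $1$ and that $\zeta_n=(\mathcal I\tilde e)_n$.

The solution therefore stays within $o(1)$ of $\{0\}\times\mathcal Q$ for $0\le\sigma\le n_0\sigma_\ve$. We move the origin of time to the middle of this interval, and rotate so that $\sum\kappa_i\operatorname{Im}p_i=0$ at that time. By \eqref{ansatz}, the solution is a $C_0$-cluster on an interval of the form \eqref{time}. By \eqref{drift} and \eqref{coord}, the polar angle of each $P_i(\tau/\ell)$ tends to $-\alpha\tau$. This gives the weak convergence stated in Theorem \ref{t1}(a). \qed

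\subsection{Existence of an essential set}
Theorem \ref{t1}(a) now follows from the next proposition.

\begin{prop}\label{ess}
If $\sum\kappa_i\ne0$, there is an essential set.
\end{prop}

\begin{proof}
Changing all the signs reverses time, so we may assume $\sum\kappa_i>0$. Let $\kappa_1,\dots,\kappa_m$ be the positive circulations, with sum $k_0$. Let $-k_1,\dots,-k_n$ be the negative ones, so that $\sum_{j\geq1}k_j<k_0$. We arrange the positive vortices in a small spinning segment and balance the negative ones against it.

Let $p_c$ be the centre of vorticity of the positive vortices. For a small constant $\rho$, write
\[
p_i=p_c+\rho u_i\quad(i\le m),\qquad p_{m+j}=p_c+x_j\quad(1\le j\le n).
\]
In the time $\sigma/\rho^2$, system \eqref{law} becomes
\begin{equation}\label{two}
\dot u_i=\ii\sum_{j\le m,\,j\ne i}\frac{\kappa_j}{\bar u_i-\bar u_j}+O(\rho),\qquad \dot x=\rho^2\big(\ii\,\overline{f(x)}+O(\rho)\big),
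\end{equation}
with smooth remainders. Here, with $j,l$ ranging over $1,\dots,n$,
\[
f_j=F_j-\frac1{k_0}\sum_lk_lF_l+b\Big(k_j+\frac1{k_0}\sum_{i\le m}\kappa_i^2\Big),\qquad F_j=\frac{k_0}{x_j}-\sum_{l\ne j}\frac{k_l}{x_j-x_l}.
\]
If $n=0$, the variable $x$ and Step 1 are omitted.

\medskip\noindent{\em Step 1: $f$ has an isolated zero $x^*$.}
Since $\sum k_l<k_0$, a Neumann series shows that $f=0$ is equivalent to $F=c^*$, for a vector $c^*$ with negative entries. Let $\mathcal C=\{c\in\C^n:\operatorname{Re}c_j<0\text{ for all }j\}$. We claim that $F:F^{-1}(\mathcal C)\to\mathcal C$ is proper. The argument is of a type familiar for point vortices; see \cite{O}.

Take a sequence along which $F$ converges in $\mathcal C$. Passing to a subsequence, each $x_j$ and each difference $x_j-x_l$ either converges or tends to infinity.
\begin{itemize}
\item Suppose some point tends to infinity, and let $I$ index the points at bounded distance from it. Then $\sum_Ik_jF_j\to0$, which is impossible in $\mathcal C$.
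\item Suppose the set $I$ of indices with $x_j\to0$ is non-empty. Then $\sum_Ik_jx_jF_j$ tends both to $0$ and to $k_0\sum_Ik_j-\sum_{j<l\in I}k_jk_l>0$.
\item Suppose the set $I$ of indices with $x_j\to x_\infty\ne0$ has at least two elements. Then $\sum_Ik_j(x_j-x_\infty)F_j$ tends both to $0$ and to $-\sum_{j<l\in I}k_jk_l<0$.
\end{itemize}
This proves the claim. The fibres of $F$ over $\mathcal C$ are compact analytic sets, hence finite. So the map is open, and it is also closed. Its domain is not empty: if $x_j=-t^j$ with $t>0$ small, then $x_jF_j$ is real and close to $k_0-\sum_{l>j}k_l>0$. Hence the map is onto $\mathcal C$, and the fibre over $c^*$ is finite and non-empty.

If $m=1$, the remainders in \eqref{two} vanish and $x^*$ is an isolated equilibrium. From now on let $m\ge2$.

\medskip\noindent{\em Step 2: the spinning segment.}
Minimize
\[
\frac12\sum_i\kappa_iu_i^2-\sum_{i<j}\kappa_i\kappa_j\log(u_j-u_i)
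\]
over real $u_1<\dots<u_m$. The minimizer $u^*$ satisfies $u_i^*=\sum_{j\ne i}\kappa_j/(u_i^*-u_j^*)$. Hence $\sum\kappa_iu_i^*=0$, and $e^{\ii t}u^*$ solves the first equation in \eqref{two} for $\rho=0$. In the rotating frame the linearized equation is
\[
\dot\zeta=-\ii(\zeta+B\bar\zeta),\qquad (B\zeta)_i=\sum_{j\ne i}\kappa_j\frac{\zeta_i-\zeta_j}{(u_i^*-u_j^*)^2}.
\]
The matrix $B$ is symmetric for the weights $\kappa_i$, it annihilates constants, and $Bu^*=u^*$.

We now use Conley's argument for collinear central configurations \cite{Pa}. If $\zeta$ is real, non-decreasing and non-constant, with $\zeta_i=\zeta_{i+1}$, then
\[
(B\zeta)_i-(B\zeta)_{i+1}=\sum_{j\ne i,i+1}\kappa_j(\zeta_j-\zeta_i)\Big(\frac1{(u^*_{i+1}-u^*_j)^2}-\frac1{(u^*_i-u^*_j)^2}\Big)>0 .
\]
So, in the coordinates $\zeta_{i+1}-\zeta_i$, the matrix $-B$ has positive off-diagonal entries, and $u^*$ is a positive eigenvector. By the Perron--Frobenius theorem, the other $m-2$ eigenvalues of $B$ modulo constants satisfy $\beta>1$. Each gives the real exponents $\pm\sqrt{\beta^2-1}\neq0$. Thus the rotating solution is hyperbolic modulo rotations and dilations.

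\medskip\noindent{\em Step 3: the degree.}
Near $(u^*,x^*)$ take the section on which $u_m$ is real and positive. Put $\omega=(u_i/u_m)_{i\le m-2}$. Up to a constant, $\mathsf H$ equals $-\sum_{i<j\le m}\kappa_i\kappa_j\log|u_i-u_j|$ plus a function of $x$ plus $O(\rho)$. Hence $(\mathsf H,\omega,x)$ are coordinates on the section, uniformly for small $\rho$. Fix the level of $\mathsf H$ through $(u^*,x^*)$. By \eqref{two},
\[
(\mathcal P-{\rm id})(\omega,x)=\Big(\mathcal P_0(\omega)-\omega+O(\rho),\ \rho^2\big(t_0(\omega,x)\,\ii\,\overline{f(x)}+O(\rho)\big)\Big).
\]
Here $t_0>0$ and $\mathcal P_0$ are the return time and the return map for $\rho=0$. The latter depends only on $\omega$, by scaling. By Step 2 it has a hyperbolic fixed point $\omega^*$.

Let $O$ be a product of small balls around $\omega^*$ and $x^*$. Divide the second component by $\rho^2t_0$ and let $\rho\to0$. We see that for small $\rho$ the degree of $\mathcal P-{\rm id}$ on $O$ equals, up to sign, the local degree of $f$ at $x^*$. This is non-zero, because $x^*$ is an isolated zero of a holomorphic map.
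\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{green}]
In polar coordinates, $K\nabla\psi\cdot\nabla\psi=a^{-2}\psi_r^2+r^{-2}\psi_\theta^2$. For $w\in C^\infty_c$ we set $\psi=\bar\psi+\tilde\psi$. The radial part is
\[
\bar\psi(x)=-\frac1{2\pi}\int\Big(\log r_>+\frac{r_>^2}{2h^2}\Big)w(x')\,dx',\qquad r_>=\max(|x|,|x'|).
\]
On functions with zero angular means, the Dirichlet form dominates $\int\psi^2/r^2$. The Lax--Milgram lemma therefore gives $\tilde\psi$, with
\begin{equation}\label{LM}
\int K\nabla\tilde\psi\cdot\nabla\tilde\psi\le\int|x|^2w^2 .
\end{equation}
This right inverse of $L$ is symmetric and commutes with rotations. Its kernel $G$ solves the elliptic equation $(L_x+L_{x'})G=0$ off the diagonal, and so is analytic there.

In the analytic coordinates $x\exp\int_0^{|x|}(a-1)\,dr/r$, also used in \cite{DLM}, the operator $L$ is a multiple of the Laplacian plus first-order terms. Such an operator with analytic coefficients has a local fundamental solution $f_1\log(\text{distance})+f_2$, with $f_1,f_2$ jointly analytic in the point and the pole \cite[\S5.1]{Ga}. In the original coordinates this is a kernel $G^0$ of the form \eqref{G}. We normalize it by $\det S=1$, and find the diagonal values of $G_1$ and $S$ by freezing $K$.

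The difference $G-G^0$ is annihilated by $L_x$. Green's formula expresses it through its Cauchy data on a small circle, and these are analytic in $x'$ near the centre. So $G-G^0$ is jointly analytic. Given $S$, the functions $G_1$ and $G_2$ are unique, so the local representations agree. This proves \eqref{G}.

The velocity ${\bf u}$ is the helical field given on $x_3=0$ by
\[
(u_1,u_2)=(K\nabla\psi)^\perp,\qquad hu_3=x_2u_1-x_1u_2,
\]
and $|{\bf u}|^2=K\nabla\psi\cdot\nabla\psi$. Suppose $\operatorname{supp}w\subset B_{R(t)}$, and let $\tilde{\bf u}$ be the part of the velocity due to $\tilde\psi$. The $L^2$ and $L^\infty$ norms of $w$ are conserved. By \eqref{LM} and \eqref{hel}, the $L^2$ norm of $\tilde{\bf u}$ on unit balls and the supremum of its curl are both $O(1+R)$. Interior estimates give $|\tilde{\bf u}|\le C(1+R)$. Only $\tilde{\bf u}$ moves particles radially, so $R(t)$ grows at most exponentially.

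On bounded sets, \eqref{G} gives the same log-Lipschitz and H\"older estimates for $\nabla^\perp\psi$ as in the plane. The planar proof of global regularity, uniqueness and continuous dependence \cite{MP} therefore applies; see also \cite{Du,ET}. Finally, $E$ is conserved because $G$ is symmetric, and $\dot M=2\int w\,\pp_\theta\psi=0$ because $G$ is also rotation invariant.
\end{proof}

\end{document}
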